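\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A closed stochastic-Lagrangian formulation of the Navier--Stokes equations with no-slip boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a probabilistic formulation of the Navier--Stokes equations in a bounded Lipschitz domain which involves only the initial velocity and the noisy particle trajectories, and which is equivalent to the no-slip problem. The representation of Constantin and Iyer [\emph{Ann. Appl. Probab.} \textbf{21} (2011) 1466--1492] needs auxiliary boundary data computed from the solution, and its converse does not recover the no-slip condition. We remove both limitations by time-ordering the Leray--Hodge projection in the stochastic Weber formula. In smooth domains the ordered products converge in mean square, and we find the optimal rate. A circulation theorem in the presence of walls follows.
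\end{abstract}

\section{Introduction}
A fluid of viscosity $\nu>0$ in a container $D\subset\R^d$, $d\ge2$, is governed by the incompressible Navier--Stokes equations with the no-slip condition:
\begin{gather}
\partial_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p=0,\qquad \nabla\cdot u=0\qquad\text{in }D,\label{NS}\\
u=0\qquad\text{on }\partial D.\label{noslip}
\end{gather}

When there are no walls, Constantin and Iyer \cite{CI08} showed that \eqref{NS} is equivalent to a fixed point problem. One adds a Brownian motion to the particle trajectories, transports the initial velocity by the inviscid Weber formula, and averages. Nothing enters except $u_0$ and the trajectories.

In \cite{CI11} they treated walls by stopping the trajectories at $\partial D$. The stopped trajectories carry a weight $\tilde w$, obtained from a boundary value problem that contains the wall vorticity of the solution. The converse in \cite{CI11} yields \eqref{NS} but not \eqref{noslip}. Later work has made the boundary input more explicit. Eyink, Gupta and Zaki \cite{EGZ} identify $\tilde w$ as the gradient of a potential which solves a parabolic equation forced by the pressure. Wang, Eyink and Zaki \cite{WEZ} reflect the trajectories and use the vorticity flux at the wall. Qian \cite{Qian} gives a McKean--Vlasov formulation involving the wall vorticity. In each of these formulas some part of the solution has to be supplied at the wall.

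The main contribution of this paper is a formulation with no boundary input. We apply the Leray--Hodge projection continually along the stochastic flow, instead of once at the final time. Without walls this changes nothing, and we recover the formula of \cite{CI08}. With walls, the fixed points of the resulting system are exactly the solutions of \eqref{NS}--\eqref{noslip}. Most of the work lies in showing that the ordered products converge strongly \emph{before} the noise is averaged. For this we describe how the energy of a vector field is distributed over distances from the wall, and show that this distribution evolves essentially like the law of a one-dimensional diffusion.

Product formulas have a long history in this subject. Chorin's creation of vortex sheets \cite{Chorin} was cast as one in \cite{CHMM}, and its convergence was proved in the half-plane \cite{BP} and in convex domains \cite{Ying}. Those products are deterministic. For zero drift, our Lemma~\ref{lemProduct} on averaged products is a case of Kato's product formula \cite{Kato}. The identification of a random evolution through deterministic equations for its Wiener expansion follows \cite{LJR,LR}.

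\subsection{Plan of the paper}
Section~\ref{secWeber} fixes notation and recalls the earlier formulas. Section~\ref{secMain} motivates and states the results. In Section~\ref{secNoSlip} we prove the equivalence with the no-slip problem. Section~\ref{secDistance} develops the reduction to one dimension, which Section~\ref{secStrong} uses to prove strong convergence. Section~\ref{secCirc} treats circulation and vorticity.

\section{The stochastic Weber formula}\label{secWeber}
Let $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ be the inner product and norm of $L^2=L^2(\R^d;\R^d)$. For open $G\subset\R^d$, let $\cV(G)$ consist of the smooth divergence free fields with compact support in $G$. Let $H(G)$ be its closure in $L^2$, and $\PP_G$ the orthogonal projection of $L^2$ onto $H(G)$. Thus $\PP_G$ restricts a field to $G$, applies the Leray--Hodge projection, and extends by zero. If $G$ is bounded and Lipschitz, then
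\begin{equation}\label{min}
\|\PP_Gv\|^2=\min_{q\in H^1(G)}\int_G|v-\nabla q|^2 .
\end{equation}

Fix $T<\infty$ and a bounded Lipschitz domain $D$, and write $H=H(D)$, $\PP=\PP_D$. The closure $V$ of $\cV(D)$ in $H^1$ consists of all divergence free fields in $H^1_0(D)$ \cite[Chapter I, Theorem 1.6]{Temam}. Consequently
\begin{equation}\label{HV}
H\cap H^1(\R^d)=V.
\end{equation}
A \emph{solution} of \eqref{NS}--\eqref{noslip} is a weakly continuous $u\in L^\infty(0,T;H)\cap L^2(0,T;V)$ which satisfies \eqref{NS} when tested against $\cV(D)$. A subscript $t$ denotes evaluation at time $t$.

Let $W$ be a $d$-dimensional Wiener process on a probability space $\Omega$, and let $\cF_{s,t}$ be generated by its increments in $[s,t]$. Call a time dependent vector field \emph{admissible} if it is bounded, measurable, and Lipschitz in space uniformly in time. For an admissible $b$ on $\R^d$, define $A$ by
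\begin{equation}\label{flow}
A_{s,t}(x)=x-\int_s^tb_r(A_{r,t}(x))\,dr-\sqrt{2\nu}\,(W_t-W_s).
\end{equation}
This is the inverse of the flow $X_{s,t}$ of $dX=b(X)\,dt+\sqrt{2\nu}\,dW$. Both maps have Lipschitz constant at most $e^{C(t-s)}$. With $\nabla^*$ denoting the transposed Jacobian, put
\[
M_{s,t}v=(\nabla^*A_{s,t})\,v\circ A_{s,t}.
\]
The chain rule and a change of variables give
\begin{equation}\label{M}
M_{s,t}M_{r,s}=M_{r,t},\qquad M_{s,t}\nabla q=\nabla(q\circ A_{s,t}),\qquad \|M_{s,t}^{\pm1}v\|\le e^{C(t-s)}\|v\|.
\end{equation}

In this notation, with $b=u$, the formula of \cite{CI08} is $u_t=E\,\PP M_{0,t}u_0$. Theorem~3.1 of \cite{CI11} says that for a no-slip solution in $C^1([0,T);C^2(D))\cap C([0,T];C^1(\bar D))$ there is a function $\tilde w$ on $\partial D\times[0,T]$ such that
\begin{equation}\label{CI}
u_t=\PP E\Big[\mathbf 1_{\{\sigma_t=0\}}M_{0,t}u_0+\mathbf 1_{\{\sigma_t>0\}}\big((\nabla^*A_{s,t})\,\tilde w_s\circ A_{s,t}\big)_{s=\sigma_t}\Big].
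\end{equation}
Here $\sigma_t(x)$ is the backward exit time of $A_{\cdot,t}(x)$ from $D$, set to $0$ if there is no exit.

\section{The formulation without boundary data}\label{secMain}
In the absence of walls $M_{s,t}$ preserves the kernel of $\PP$, so that $\PP M_{s,t}\PP=\PP M_{s,t}$. Hence, for any partition $\pi=\{s=t_0<\dots<t_n=t\}$, the Weber operator $\PP M_{s,t}$ equals
\begin{equation}\label{K}
K^\pi_{s,t}=\PP M_{t_{n-1},t_n}\cdots\PP M_{t_1,t_2}\,\PP M_{t_0,t_1}.
\end{equation}
In a bounded domain the two operators differ, because the flow does not preserve $D$. We show that \eqref{K} is the one to keep. Write $|\pi|$ for the mesh of $\pi$.

\begin{theorem}\label{thmMain}
Let $D$ be a bounded Lipschitz domain and $u$ an admissible field on $D$. Let $b$ be any admissible extension of $u$ to $\R^d$.
\begin{enumerate}
\item[(1)] For $0\le s\le t\le T$ there is an $\cF_{s,t}$-measurable random operator $K_{s,t}$ on $H$, of norm at most $e^{C(t-s)}$, such that for every $v\in H$,
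\[
K^\pi_{s,t}v\to K_{s,t}v\quad\text{weakly in $L^2(\Omega;H)$ as }|\pi|\to0.
\]
It does not depend on the extension, and $K_{s,t}K_{r,s}=K_{r,t}$ almost surely for $r\le s\le t$.
\item[(2)] Let $u_0\in H$. Then $u$ is a solution of \eqref{NS}--\eqref{noslip} with initial data $u_0$ if and only if
\begin{equation}\label{fixed}
u_t=E\,K_{0,t}u_0\quad\text{in $D$, for all }t\in[0,T].
\end{equation}
\end{enumerate}
\end{theorem}

In smooth domains the convergence is strong.

\begin{theorem}\label{thmStrong}
If in addition $\partial D$ is $C^\infty$, then for all $v\in H$, $s<t$ and partitions $\pi$ of $[s,t]$,
\begin{equation}\label{rate}
E\|K^\pi_{s,t}v-K_{s,t}v\|^2\le C\Big(\frac{|\pi|}{t-s}\Big)^{1/2}\|v\|^2 .
\end{equation}
The constant depends only on $D,\nu,T$ and $\sup_t\|b_t\|_{W^{1,\infty}}$. In every such domain the exponent $1/2$ is optimal, already for $b=0$.
\end{theorem}

In particular, $K^\pi_{s,t}v\to K_{s,t}v$ in $H$ almost surely along dyadic partitions. If one averages before passing to the limit, then $u$ need not be Lipschitz, or even bounded.

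\begin{theorem}\label{thmRough}
Let $D$ be a bounded Lipschitz domain. Let $u\in L^\beta(0,T;L^\alpha(D))$ with $\alpha,\beta\in(2,\infty)$ and $d/\alpha+2/\beta<1$, and suppose $u_t\in H$ for all $t$. Let $b$ be the extension of $u$ by zero. Then $K^\pi_{0,t}u_0$ is well defined in $L^2(\Omega;H)$, and its expectation converges weakly in $H$ as $|\pi|\to0$. The field $u$ is a solution of \eqref{NS}--\eqref{noslip} if and only if
\[
u_t=\lim_{|\pi|\to0}E\,K^\pi_{0,t}u_0\quad\text{for all }t\in[0,T].
\]
\end{theorem}

\begin{remark}[Comparison with \eqref{CI}]
The system \eqref{flow}, \eqref{K}, \eqref{fixed} contains neither $\tilde w$, nor the pressure, nor the wall vorticity. In Theorem~\ref{thmMain} no boundary condition is assumed for $u$, so \eqref{noslip} is a consequence of \eqref{fixed}. For $d\le3$, Theorem~\ref{thmRough} covers every solution in $L^\infty(0,T;V)$.
\end{remark}

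\begin{remark}[Creation of vorticity]
A field in $H$, viewed on $\R^d$, generally has a tangential jump across $\partial D$, that is, a vortex sheet. The next factor $M$ in \eqref{K} carries part of this sheet into $D$. So the projections themselves play the role of the creation step in \cite{Chorin}.
\end{remark}

\begin{remark}[Limitations]
We do not know whether the convergence in Theorem~\ref{thmMain} is strong in every Lipschitz domain. Theorem~\ref{thmRough} does not cover general Leray--Hopf solutions in three dimensions.
\end{remark}

\section{Recovering the no-slip condition}\label{secNoSlip}
In this section we prove Theorems~\ref{thmMain} and~\ref{thmRough}. The mechanism is \eqref{HV}. Averaging the noise puts the field in $H^1(\R^d)$, and the projections put it in $H$.

Let $b\in L^\beta(0,T;L^\alpha(\R^d))$ with $d/\alpha+2/\beta<1$, where now $\alpha=\infty$ is allowed. Set
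\[
\cL_by=(b\cdot\nabla)y-(\nabla^*y)b+\nabla(b\cdot y).
\]
For Lipschitz $b$ this equals $(b\cdot\nabla)y+(\nabla^*b)y$. We consider two problems for the linear equation
\begin{equation}\label{lin}
\frac d{dt}\ip{y}{\varphi}+\nu\ip{\nabla y}{\nabla\varphi}+\ip{\cL_by}{\varphi}=0.
\end{equation}
In the \emph{free problem}, $y\in L^\infty_tL^2\cap L^2_tH^1(\R^d)$ and $\varphi$ ranges over $C_c^\infty(\R^d;\R^d)$. In the \emph{no-slip problem}, $y\in L^\infty_tH\cap L^2_tV$ and $\varphi$ ranges over $\cV(D)$.

With $\vartheta=d/\alpha$, the H\"older and Gagliardo--Nirenberg inequalities give
\begin{equation}\label{form}
|\ip{\cL_by}{\varphi}|\le C\|b\|_{L^\alpha}\big(\|\nabla y\|\,\|\varphi\|^{1-\vartheta}\|\nabla\varphi\|^\vartheta+\|\nabla\varphi\|\,\|y\|^{1-\vartheta}\|\nabla y\|^\vartheta\big).
\end{equation}
Since $2/(1-\vartheta)<\beta$, the right side is integrable in time for $y,\varphi$ in the energy class. After mollifying in time we may therefore test either problem with $y$ itself. This gives continuity in $L^2$ and
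\begin{equation}\label{energy}
\frac d{dt}\|y\|^2+\nu\|\nabla y\|^2\le C\|b\|_{L^\alpha}^{2/(1-\vartheta)}\|y\|^2 .
\end{equation}
By Galerkin's method and \eqref{energy}, both problems are uniquely solvable. Denote the solution operators by $S^b_{s,t}$ for the free problem and $U^b_{s,t}$ for the no-slip problem. The latter depends only on $b|_D$.

\begin{lemma}\label{lemMean}
Let $b$ be admissible, or as in Theorem~\ref{thmRough}. Then $M_{s,t}$ is bounded from $L^2$ to $L^2(\Omega;L^2)$, and $EM_{s,t}v=S^b_{s,t}v$.
\end{lemma}

\begin{proof}
Let $v\in C_c^\infty$. If $b$ is smooth with bounded derivatives, the It\^o--Wentzell computation of \cite{CI08} shows that $y_t=M_{s,t}v$ satisfies
\[
dy+(\cL_by-\nu\Delta y)\,dt+\sqrt{2\nu}\,(dW\cdot\nabla)y=0,
\]
and we take expectations. In general, let $b^\varepsilon$ be mollifications of $b$. We claim that
\begin{equation}\label{approx}
A^\varepsilon_{s,t}\to A_{s,t}\ \text{in }L^2_{\rm loc}(\R^d;L^2(\Omega)),\qquad \sup_xE|\nabla A^\varepsilon_{s,t}(x)|^2\le C,\qquad E\|M^\varepsilon_{s,t}v\|^2\le C\|v\|^2 .
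\end{equation}
For admissible $b$ this follows from Gronwall's lemma.

In the other case we use \cite[Theorem 1.1]{Zhang}, which states the following for additive noise and drift in $L^\beta_tL^\alpha_x$ with $d/\alpha+2/\beta<1$. There is a unique strong solution, and it is weakly differentiable in its starting point $x$. Every moment of its Jacobian is bounded, uniformly in $x$ and over bounded sets of drifts. On such sets the solution is Lipschitz in the drift, in the norm $L^\infty_xL^2(\Omega)$. Applied to \eqref{flow} with time reversed, this defines $A$ and gives the first two claims. For the third, $b^\varepsilon$ is divergence free, so $X^\varepsilon$ preserves volume and $(\nabla A^\varepsilon)\circ X^\varepsilon$ is the adjugate of $\nabla X^\varepsilon$. Hence $E\|M^\varepsilon v\|^2\le C\|v\|^2\sup_xE|\nabla X^\varepsilon(x)|^{2d-2}\le C\|v\|^2$.

By \eqref{approx}, locally in space $\nabla A^\varepsilon$ converges weakly to $\nabla A$, while $v\circ A^\varepsilon$ converges strongly and boundedly. So $M^\varepsilon_{s,t}v\to M_{s,t}v$ weakly in $L^2(\Omega;L^2)$, and the last bound in \eqref{approx} passes to the limit. By \eqref{energy} and uniqueness, $S^{b^\varepsilon}_{s,t}v\to S^b_{s,t}v$ weakly. The lemma follows by density.
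\end{proof}

\begin{lemma}\label{lemProduct}
For $v\in H$, the products $\PP S^b_{t_{n-1},t_n}\cdots\PP S^b_{t_0,t_1}v$ converge weakly to $U^b_{s,t}v$ as $|\pi|\to0$.
\end{lemma}

\begin{proof}
Let $y^\pi$ be the right-continuous function that starts from $v$, solves the free problem between the points of $\pi$, and is projected by $\PP$ at these points. The product in question is $y^\pi_t$. Projections do not increase the norm, so \eqref{energy} bounds $y^\pi$ in $L^\infty_tL^2\cap L^2_tH^1(\R^d)$, uniformly in $\pi$. Let $y$ be a weak limit along a sequence with $|\pi|\to0$.

Between partition points, \eqref{form} gives $\|\partial_ty^\pi\|_{H^{-1}}\le C(1+\|b\|_{L^\alpha})\|y^\pi\|_{H^1}$. By the Cauchy--Schwarz inequality,
\[
\max_j\sup_{t_j\le r<t_{j+1}}\|y^\pi_r-y^\pi_{t_j}\|_{H^{-1}}\to0 .
\]
Thus $y$ is also the weak limit in $L^2_tL^2$ of step functions with values in $H$. By \eqref{HV}, $y\in L^\infty_tH\cap L^2_tV$.

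If $\varphi\in\cV(D)$, then $\ip{y^\pi}{\varphi}$ does not jump at the points of $\pi$. So for every $t'\in[s,t]$,
\[
\ip{y^\pi_{t'}}{\varphi}=\ip{v}{\varphi}-\int_s^{t'}\big(\nu\ip{\nabla y^\pi}{\nabla\varphi}+\ip{\cL_by^\pi}{\varphi}\big)\,dr .
\]
Passing to the limit, we see that $y$ solves the no-slip problem and that $\ip{y^\pi_t}{\varphi}\to\ip{U^b_{s,t}v}{\varphi}$. This limit is independent of the sequence, and $y^\pi_t$ is bounded in $H$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmMain} and~\ref{thmRough}]
The factors in \eqref{K} are independent. Under either set of hypotheses, the two lemmas therefore show that $K^\pi_{s,t}v\in L^2(\Omega;H)$ and
\begin{equation}\label{meanconv}
EK^\pi_{s,t}v\to U^b_{s,t}v\quad\text{weakly in }H.
\end{equation}
If $u$ is in the energy class, then $\cL_bu=(u\cdot\nabla)u+\frac12\nabla|u|^2$ in $D$. So $u$ solves \eqref{NS}--\eqref{noslip} exactly when it solves the linear no-slip problem with drift $b$. By uniqueness, this means $u_t=U^b_{0,t}u_0$ for all $t$. This proves Theorem~\ref{thmRough}, and reduces Theorem~\ref{thmMain} to its first assertion.

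For bounded measurable $g:[s,t]\to\R^d$, let $\mathcal E_g=\exp(\int_s^tg\cdot dW-\frac12\int_s^t|g|^2\,dr)$. By the Cameron--Martin theorem, weighting by $\mathcal E_g$ amounts to replacing $b$ in \eqref{flow} by the admissible field $b+\sqrt{2\nu}\,g$. Hence \eqref{meanconv} gives
\begin{equation}\label{chaos}
E[\mathcal E_gK^\pi_{s,t}v]\to U^{b+\sqrt{2\nu}g}_{s,t}v\quad\text{weakly in }H.
\end{equation}
The $\mathcal E_g$ span a dense subspace of $L^2(\Omega,\cF_{s,t})$, and $\|K^\pi_{s,t}v\|\le e^{C(t-s)}\|v\|$ by \eqref{M}. So $K^\pi_{s,t}v$ has a weak limit in $L^2(\Omega;H)$. The almost sure bound defines a closed convex set, and so it holds for the limit. Choosing versions for $v$ in a countable dense $\mathbb Q$-linear subspace gives the random operator $K_{s,t}$.

This operator is determined by the right side of \eqref{chaos}, so it depends only on $b|_D$. Finally, by independence and the evolution property of $U$, the random fields $K_{s,t}K_{r,s}v$ and $K_{r,t}v$ have the same pairing with every exponential $\mathcal E_g$ on $[r,t]$. Hence they agree.
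\end{proof}

\section{The distance of a vector field from the wall}\label{secDistance}
In this section and the next, $\partial D$ is smooth, $b$ is admissible, and constants depend on the quantities listed in Theorem~\ref{thmStrong}.

For a scalar, the analogue of $\PP$ is multiplication by $\mathbf 1_D$, and \eqref{K} kills the trajectories found outside $D$ at the times $t_j$. The resulting error is known to be of order $|\pi|^{1/2}$ \cite{Gobet}. Since $\PP$ is nonlocal, we cannot follow individual trajectories. The half-space suggests a substitute. Its translates are nested, so for $b=0$ the projections in \eqref{K} commute in the frame moving with the noise, and only the distance to the wall matters. (Compare Ukai's reduction of the Stokes system to heat equations \cite{Ukai}.) We show that curvature disturbs this picture only by lower order terms.

Let $\delta$ be the signed distance to $\partial D$, positive inside. Fix $r_0>0$ such that $\{|\delta|<4r_0\}$ is a smooth tubular neighborhood of $\partial D$. For $|r|\le3r_0$ and $v\in L^2$, put
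\[
D_r=\{\delta>r\},\qquad \PP_r=\PP_{D_r},\qquad J_v(r)=\|\PP_rv\|^2 .
\]
The function $J_v$ is nonincreasing. For $v\in C_c^\infty$ it is smooth, because the mean zero minimizer in \eqref{min} solves a Neumann problem on a smooth family of domains. By density, $J_v$ is continuous for all $v$.

Fix a smooth nondecreasing function $\lambda$ with $\lambda(r)=r$ for $|r|\le r_0$ and $\lambda'$ supported in $(-2r_0,2r_0)$. Add to the measure $-dJ_v$ on $(-2r_0,2r_0)$ an atom of mass $\|v\|^2-J_v(-2r_0)$ at $-2r_0$ and an atom of mass $J_v(2r_0)$ at $2r_0$. Let $m_v$ be the image of the result under $\lambda$. Equivalently,
\begin{equation}\label{mdef}
\int\phi\,dm_v=\psi(-2r_0)\|v\|^2+\int\psi'(r)J_v(r)\,dr,\qquad\psi=\phi\circ\lambda .
\end{equation}
Thus $m_v$ is a positive measure of mass $\|v\|^2$, supported in a fixed interval, with no atom at $0$. It depends weakly continuously on $v\in L^2$. Since the projections $\PP_r$ are nested,
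\begin{equation}\label{mprop}
m_v((-\infty,r])=\|v-\PP_rv\|^2\quad\text{for }|r|<r_0,\qquad\qquad m_{\PP v}=m_v|_{(0,\infty)} .
\end{equation}
So $\PP$ acts on $m_v$ by killing on the negative half-line. The next result describes how the flow acts. Primes denote derivatives in $r$, and
\[
[\phi]=\sup|\phi|+\int|\phi'|\,dr+\sup_{|r|\ge r_0}|\phi''| .
\]

\begin{proposition}\label{propIto}
There are constants $C_0,C$ with the following property. Let $y_s\in L^2(\Omega;L^2)$ be $\cF_{0,s}$-measurable, and put $y_t=M_{s,t}y_s$ and $\mu_t=Em_{y_t}$. Then $\mu_t$ is weakly continuous in $t$, and
\begin{equation}\label{ito}
\int\phi_t\,d\mu_t\le\int\phi_s\,d\mu_s+\int_s^t\Big(\int\cD\phi\,d\mu_{t'}+C[\phi_{t'}]\,E\|y_{t'}\|^2\Big)dt',
\end{equation}
where $\cD\phi=\partial_t\phi+\nu\phi''+C_0|\phi'|$. Here $\phi(t,r)$ is any function for which $\phi,\partial_t\phi,\phi',\phi''$ are bounded and continuous, except that $\phi''$ may jump at $r=0$.
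\end{proposition}

The proof rests on a comparison between translating the domain and shrinking it. Write $v^a=v(\cdot-a)$.

\begin{lemma}\label{lemShape}
Let $v\in C_c^\infty(\R^d;\R^d)$ and $J(r,a)=J_{v^a}(r)$. Then for $|r|<3r_0$ and $a\in\R^d$,
\[
|\Delta_aJ-\partial_r^2J|\le C|\partial_rJ|,
\]
where $C$ depends only on $D$.
\end{lemma}

We first deduce the proposition.

\begin{proof}[Proof of Proposition~\ref{propIto}]
Suppose first that $\phi\in C^2$ is independent of time, and let $Q(v)=\int\phi\,dm_v$. For $v\in C_c^\infty$, equation \eqref{mdef}, Lemma~\ref{lemShape} and an integration by parts give
\[
\Delta_aQ(v^a)\le\int(\psi''+C|\psi'|)\,|\partial_rJ|\,dr\le\int(\phi''+C|\phi'|)\,dm_{v^a}+C[\phi]\,\|v\|^2 .
\]
In the last step we used that $\lambda'=1$ wherever $|\lambda|<r_0$. Let $B_\varepsilon=\sqrt{2\nu}\,(W_{t+\varepsilon}-W_t)$. By It\^o's formula,
\begin{equation}\label{translate}
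EQ(v^{B_\varepsilon})-Q(v)\le\nu\int_0^\varepsilon E\int(\phi''+C|\phi'|)\,dm_{v^{B_{\varepsilon'}}}\,d\varepsilon'+C\varepsilon[\phi]\,\|v\|^2 .
\end{equation}
By continuity, this holds for all $v\in L^2$.

Next we account for the drift. Write $z=v^{B_\varepsilon}$ and $M=M_{t,t+\varepsilon}$. Then $Mv=(\nabla^*Y)\,z\circ Y$, where $Y=A_{t,t+\varepsilon}+B_\varepsilon$. Both $Y$ and $Y^{-1}$ have Lipschitz constant at most $e^{C\varepsilon}$ and move points by at most $C\varepsilon$. Composing the potentials in \eqref{min} with $Y^{\pm1}$ gives, for $|r|\le2r_0$ and small $\varepsilon$,
\[
e^{-C\varepsilon}J_z(r+C\varepsilon)\le J_{Mv}(r)\le e^{C\varepsilon}J_z(r-C\varepsilon).
\]
Together with \eqref{M}, \eqref{mdef} and the uniform continuity of $\psi'$, this yields
\begin{align*}
|Q(Mv)-Q(z)|&\le\int|\psi'(r)|\,\big(J_z(r-C\varepsilon)-J_z(r+C\varepsilon)\big)\,dr+C\varepsilon[\phi]\,\|v\|^2\\
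&\le C\varepsilon\int|\phi'|\,dm_z+\big(C\varepsilon[\phi]+o(\varepsilon)\big)\|v\|^2 .
\end{align*}
Combining this with \eqref{translate}, we obtain
\[
\limsup_{\varepsilon\downarrow0}\frac{EQ(M_{t,t+\varepsilon}v)-Q(v)}{\varepsilon}\le\int(\nu\phi''+C_0|\phi'|)\,dm_v+C[\phi]\,\|v\|^2 .
\]
The same estimates for $\pm\phi$ bound the absolute value of the quotient by $C_\phi\|v\|^2$.

Now take $v=y_t$, which is independent of $M_{t,t+\varepsilon}$. We find that $t\mapsto\int\phi\,d\mu_t$ is Lipschitz, and Fatou's lemma bounds its upper right derivative. This proves weak continuity and \eqref{ito}. Time dependence of $\phi$ adds the term $\int\partial_t\phi\,d\mu_t$ to the derivative. If $\phi''$ jumps at $0$, we mollify in $r$ and use $\mu_t(\{0\})=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemShape}]
Replacing $v$ by $v^a$, we may take $a=0$. Let $G=D_r$ and $\Sigma=\partial G$, with outer normal $n=-\nabla\delta$, and let $\kappa=\nabla\cdot n$. In this proof $\|\cdot\|$ is the norm of $L^2(G)$, $\|\cdot\|_\Sigma$ is that of $L^2(\Sigma)$, and $\theta$ is an arbitrary smooth function. The trace, Poincar\'e and elliptic estimates below are uniform in $r$.

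\emph{Step 1: derivatives in $r$.} In $G$, write $w=\PP_rv=v-\nabla q$. Then $\partial_rw=\nabla f$ for a smooth function $f$, which we take to have mean zero in $G$. Differentiating $\int_{D_r}w\cdot\nabla\theta=0$ in $r$ gives
\begin{equation}\label{feq}
\int_G\nabla f\cdot\nabla\theta=\int_\Sigma w\cdot\nabla\theta .
\end{equation}
Since $w$ is orthogonal to gradients, $\partial_rJ=-\|w\|_\Sigma^2$. Differentiating again and using \eqref{feq} with $\theta=f$,
\begin{equation}\label{Jrr}
\partial_r^2J=\int_\Sigma\big(\partial_n|w|^2+\kappa|w|^2\big)-2\|\nabla f\|^2 .
\end{equation}
If instead $\theta$ solves $-\Delta\theta=f$, $\partial_n\theta=0$, then \eqref{feq} and $H^2$ regularity give $\|f\|^2\le\|w\|_\Sigma\|\nabla\theta\|_\Sigma\le C\|w\|_\Sigma\|f\|$. Thus
\begin{equation}\label{fbound}
\|f\|\le C\|w\|_\Sigma .
\end{equation}

\emph{Step 2: derivatives in $a$.} We have $\Delta_aJ=2\int_Gw\cdot\Delta v+2\sum_k\|\PP_r\partial_kv\|^2$. Derivatives of $\nabla q$ are gradients, so $v$ may be replaced here by the smooth field $w$ on $G$. Write $\PP_r\partial_kv=\partial_kw-\nabla f_k$ in $G$. Then
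\begin{equation}\label{Jaa}
\Delta_aJ=\int_G\Delta|w|^2-2\sum_k\|\nabla f_k\|^2=\int_\Sigma\partial_n|w|^2-2\sum_k\|\nabla f_k\|^2 .
\end{equation}
Since $\int_Gw\cdot\nabla\partial_k\theta=0$, we also have
\begin{equation}\label{fkeq}
\int_G\nabla f_k\cdot\nabla\theta=\int_G\partial_kw\cdot\nabla\theta=\int_\Sigma n_k\,w\cdot\nabla\theta .
\end{equation}
By \eqref{Jrr} and \eqref{Jaa}, it remains to show that
\begin{equation}\label{cancel}
\Big|\,\|\nabla f\|^2-\sum_k\|\nabla f_k\|^2\Big|\le C\|w\|_\Sigma^2 .
\end{equation}

\emph{Step 3: the cancellation.} Choose a smooth map $N:\R^d\to\R^{d+1}$ with $|N|=1$ and $N=(-\nabla\delta,0)$ on $\{|\delta|\le3r_0\}$. For instance, take $N=(-\cos\omega\,\nabla\delta,\sin\omega)$, where $\omega$ passes from $0$ to $\pi/2$ within $\{3r_0<|\delta|<4r_0\}$. Then $\sum_kN_k\nabla N_k=0$. Also $\partial_nN=0$ on $\Sigma$, because $|\nabla\delta|=1$.

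Put $f_{d+1}=0$ and $\rho_k=f_k-N_kf$ for $1\le k\le d+1$. By \eqref{fkeq} and \eqref{feq},
\[
\sum_k\int_G\nabla f_k\cdot\nabla(N_kf)=\sum_k\int_\Sigma N_k\,w\cdot\nabla(N_kf)=\int_\Sigma w\cdot\nabla f=\|\nabla f\|^2 .
\]
Moreover $\sum_k\|\nabla(N_kf)\|^2=\|\nabla f\|^2+\|f\nabla N\|^2$. Expanding $\sum_k\|\nabla\rho_k\|^2$ therefore gives
\begin{equation}\label{identity}
\|\nabla f\|^2-\sum_k\|\nabla f_k\|^2=\|f\nabla N\|^2-\sum_k\|\nabla\rho_k\|^2 .
\end{equation}
To estimate $\rho_k$, use \eqref{fkeq}, and \eqref{feq} with the test function $N_k\theta$:
\begin{align*}
\int_G\nabla\rho_k\cdot\nabla\theta&=-\int_\Sigma\theta\,w\cdot\nabla N_k+\int_G\big(\theta\,\nabla f-f\,\nabla\theta\big)\cdot\nabla N_k\\
&=-\int_\Sigma\theta\,w\cdot\nabla N_k-\int_Gf\,\big(2\nabla N_k\cdot\nabla\theta+\theta\,\Delta N_k\big).
\end{align*}
The second line uses $\partial_nN_k=0$. Take $\theta$ to be $\rho_k$ minus its mean. The trace and Poincar\'e inequalities and \eqref{fbound} give $\|\nabla\rho_k\|\le C\|w\|_\Sigma$. Now \eqref{cancel} follows from \eqref{identity} and \eqref{fbound}.
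\end{proof}

\section{Strong convergence of the ordered products}\label{secStrong}
We now prove Theorem~\ref{thmStrong}. By shifting time and extending partitions, we may work with partitions $\pi$ of $[0,T]$ of mesh at most $h$. We may also assume $\|v\|=1$ and $h<\min(T,r_0^2)$, since \eqref{rate} is trivial for larger mesh.

Define a right-continuous process by $\eta_0=v$ and
\[
\eta_t=M_{t_j,t}\,\eta_{t_j}\quad(t_j\le t<t_{j+1}),\qquad \eta_{t_{j+1}}=\PP M_{t_j,t_{j+1}}\eta_{t_j}.
\]
At the points of $\pi$ this is the product \eqref{K}. The measures $\mu_t=Em_{\eta_t}$ have mass at most $C$. By \eqref{mprop}, at time $t_j$ they lose their part on $(-\infty,0]$, whose mass we call $\ell_j$. Proposition~\ref{propIto} therefore gives
\begin{equation}\label{itojump}
\int\phi_t\,d\mu_t+\sum_{s<t_j\le t}\int_{r\le0}\phi_{t_j}\,d\mu_{t_j-}\le\int\phi_s\,d\mu_s+\int_s^t\Big(\int\cD\phi\,d\mu_{t'}+C[\phi_{t'}]\Big)dt'.
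\end{equation}
We first show that a fixed fraction of the energy near the wall is soon lost.

\begin{lemma}\label{lemLoss}
There is a constant $C_1\ge1$ such that whenever $0\le s<t_j$,
\[
\mu_s\big((-\infty,\sqrt{t_j-s}\,]\big)\le C_1\Big(t_j-s+\sum_{s<t_i\le t_j}\ell_i\Big).
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be the standard normal distribution function. For $t'<t_j$ put $\tau=t_j-t'$ and
\[
\phi(t',r)=\Phi\Big(-\frac{r+C_0\tau}{\sqrt{2\nu\tau}}\Big).
\]
Then $0\le\phi\le1$, $\cD(-\phi)=0$ and $[\phi_{t'}]\le C$. Applying \eqref{itojump} to $-\phi$ gives, for $s<t<t_j$,
\[
\int\phi_s\,d\mu_s\le\int\phi_t\,d\mu_t+\sum_{s<t_i<t_j}\ell_i+C(t_j-s).
\]
As $t\uparrow t_j$, we have $\phi_t\to0$ uniformly on $[\varepsilon,\infty)$ for every $\varepsilon>0$. Hence $\limsup\int\phi_t\,d\mu_t\le\ell_j$. Finally, $\phi_s\ge c>0$ on $(-\infty,\sqrt{t_j-s}\,]$.
\end{proof}

\begin{lemma}\label{lemStrip}
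Let $F(t)=E\|\eta_t-\PP_{\sqrt h}\,\eta_t\|^2=\mu_t((-\infty,\sqrt h\,])$. For $0<t\le T$,
\[
F(t)\le C\sqrt{h/t},\qquad\qquad\int_0^t\frac{F(s)\,ds}{\sqrt{t-s+h}}\le\frac{Ch}{\sqrt t}.
\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{weighted}
\frac{F(t)}{\sqrt h}+\sum_{0<t_j\le t}\frac{\ell_j}{\sqrt{t-t_j+h}}\le\frac C{\sqrt t}.
\end{equation}
Adding the point $t$ to $\pi$ only moves part of the first term into the sum, so we may assume $t\in\pi$. Put $\tau=t-s+C_1h$ and $r_+=\max(r,0)$, and define
\[
\phi(s,r)=\Theta_1+\Lambda\Theta_2,\qquad \Theta_1=\tau^{-1/2}e^{-r_+^2/(4\nu\tau)},\qquad\Theta_2=e^{-r_+^2/(8\nu\tau)} .
\]
For $r>0$ we have $\cD\Theta_1=C_0|\Theta_1'|\le C\tau^{-1}\Theta_2$, and
\[
\cD\Theta_2=\Big(-\frac1{4\tau}-\frac{r^2}{16\nu\tau^2}+\frac{C_0r}{4\nu\tau}\Big)\Theta_2\le-\frac{\Theta_2}{4\tau}+\frac{C_0^2}{4\nu}.
\]
Fix the constant $\Lambda$ so large that $\cD\phi\le C$ for $r>0$. For $r<0$ we have $\cD\phi=\frac12\tau^{-3/2}$. Also $[\phi_s]\le C\tau^{-1/2}$. With $\tau_j=t-t_j+C_1h$, inequality \eqref{itojump} on $[0,t]$ gives
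\[
\frac{cF(t)}{\sqrt h}+\sum_{t_j\le t}\frac{\ell_j}{\sqrt{\tau_j}}\le\frac C{\sqrt t}+\frac12\int_0^t\tau^{-3/2}\mu_s((-\infty,0])\,ds .
\]
For $t_{j-1}\le s<t_j$, Lemma~\ref{lemLoss} gives $\mu_s((-\infty,0])\le C_1(h+\ell_j)$, and we have $\tau\ge\tau_j\ge C_1h$. So the last term is at most $C\sqrt h+\frac12\sum_{t_j\le t}\ell_j/\sqrt{\tau_j}$. Absorbing this sum on the left proves \eqref{weighted}, and with it the first assertion.

If $s\le t-2h$, there is a point of $\pi$ in $[s+h,s+2h]$. Lemma~\ref{lemLoss} then gives
\[
F(s)\le C\Big(h+\sum_{s<t_i\le s+2h}\ell_i\Big).
\]
Each $\ell_i$ occurs for a set of $s<t_i$ of length at most $2h$. By \eqref{weighted}, these $s$ contribute at most $Ch/\sqrt t$ to the integral. By the first assertion, the remaining $s$ contribute at most $C\int_{(t-2h)_+}^ts^{-1/2}\,ds\le Ch/\sqrt t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmStrong}]
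Let $\tilde\pi$ be another partition of mesh at most $h$, with corresponding $\tilde\eta$ and $\tilde F$. Put
\[
\zeta=\eta-\tilde\eta,\qquad\mu^\zeta_t=Em_{\zeta_t},\qquad Z(t)=E\|\zeta_t\|^2 .
\]
Between the points of $\pi\cup\tilde\pi$ the field $\zeta$ evolves by $M$. At these points $\PP\zeta$ does not jump, so by \eqref{mprop} neither does $\mu^\zeta|_{(0,\infty)}$. Hence \eqref{ito} holds for $\zeta$ on every time interval, provided $\phi$ vanishes for $r\le0$. Also, by \eqref{mprop},
\begin{equation}\label{zstrip}
\mu^\zeta_s((-\infty,\sqrt h\,])\le2F(s)+2\tilde F(s).
\end{equation}

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Fix $t$, put $\tau=t-s+h$, and take
\[
\phi(s,r)=\chi\big(r/\sqrt h\big)\operatorname{erf}\big(r/\sqrt{4\nu\tau}\big).
\]
The second factor solves the backward heat equation, and is at most $C\sqrt{h/\tau}$ on $[0,\sqrt h]$. Therefore
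\[
\cD\phi\le\frac C{\sqrt{h\tau}}\,\mathbf 1_{[0,\sqrt h]}(r)+\frac C{\sqrt\tau},\qquad[\phi_s]\le C,\qquad\phi_t\ge c>0\ \text{ on }[\sqrt h,\infty).
\]
Since $\zeta_0=0$, we conclude from \eqref{ito}, \eqref{zstrip} and Lemma~\ref{lemStrip} that
\[
Z(t)\le2F(t)+2\tilde F(t)+C\int\phi_t\,d\mu^\zeta_t\le C\sqrt{h/t}+C\int_0^t\frac{Z(s)}{\sqrt{t-s}}\,ds .
\]
Substituting this inequality into itself gives $Z(t)\le C\sqrt{h/t}+C\int_0^tZ(s)\,ds$. By Gronwall's lemma,
\begin{equation}\label{Z}
Z(t)\le C\sqrt{h/t}.
\end{equation}
For $t\in\pi\cap\tilde\pi$ we have $\zeta_t=K^\pi_{0,t}v-K^{\tilde\pi}_{0,t}v$. Letting $|\tilde\pi|\to0$ and using weak lower semicontinuity of the norm proves \eqref{rate}.

It remains to prove optimality. Let $b=0$ and let $h$ be small. Choose a unit vector $v\in\cV(D)$ supported in a ball of radius $\sqrt h/2$ whose center lies at distance $\sqrt h$ from $\partial D$. Let the first step of $\pi$ be $[0,h]$, and let $\tilde\pi=\pi\cup\{h/2\}$. With probability bounded below independently of $h$, the translated ball lies outside $D$ at time $h/2$ and inside $D_{\sqrt h}$ at time $h$. On this event $\tilde\eta_h=0$, and $\zeta_h$ is a unit vector in $H(D_{\sqrt h})$. Hence $\mu^\zeta_h([\sqrt h,\infty))\ge c$.

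Now let $\phi(r)=\int_0^r\chi(x/\sqrt h)\,(1-\chi(x-1))\,dx$. Then $0\le\phi'\le1$, $\phi''\ge-C$, $[\phi]\le C$ and $\phi(\sqrt h)\ge c\sqrt h$. Applying \eqref{ito} to $-\phi$ on $[h,t]$ and using \eqref{Z},
\[
CZ(t)\ge\int\phi\,d\mu^\zeta_t\ge c\sqrt h-C\int_h^tZ(s)\,ds\ge(c-C\sqrt t)\sqrt h .
\]
Fix $t$ so small that $C\sqrt t\le c/2$, and take $h<t$ and $t\in\pi$. For at least one of $\pi$ and $\tilde\pi$, the left side of \eqref{rate} is then bounded below by a constant multiple of $\sqrt h$.
\end{proof}

\section{Circulation and vorticity transport}\label{secCirc}
The stochastic Kelvin theorem of \cite{CI08} was left without an analogue in \cite{CI11}, because stopping destroys the rectifiability of a transported loop. Theorem~\ref{thmMain} provides one for flux tubes.

We regard $\gamma\in H$ as a superposition of loops, and $\ip{u}{\gamma}$ as the circulation of $u$ along it. Let $\dagger$ denote the adjoint. Then $M^\dagger_{s,t}\gamma$ is the image of $\gamma$ under $A_{s,t}$, while $(K^\pi_{s,t})^\dagger$ transports $\gamma$ in steps, discarding whatever has left $D$ and closing up the remainder with a potential flow. Let
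\[
G_t=\{x: A_{s,t}(x)\in D\text{ for all }s\in[0,t]\}
\]
be the random open set of points whose trajectories have not met the wall.

\begin{proposition}
Let $D$ and $u$ be as in Theorem~\ref{thmMain}, with $u_0\in H$.
\begin{enumerate}
\item[(1)] If $u$ solves \eqref{NS}--\eqref{noslip} and $\gamma\in H$, then $s\mapsto\ip{u_s}{K^\dagger_{s,t}\gamma}$ is a backward martingale with respect to $\cF_{s,t}$. In particular,
\[
\ip{u_t}{\gamma}=E\ip{u_0}{K^\dagger_{0,t}\gamma}.
\]
Conversely, if $u$ takes values in $H$ and this identity holds for all $t$ and $\gamma$, then $u$ solves \eqref{NS}--\eqref{noslip}.
\item[(2)] For each $t$, almost surely, $K_{0,t}u_0-(\nabla^*A_{0,t})\,u_0\circ A_{0,t}$ is a gradient in $G_t$. Thus the vorticity of $K_{0,t}u_0$ in $G_t$ is the transported initial vorticity.
\end{enumerate}
\end{proposition}

\begin{proof}
If $u$ is a solution, then $EK_{r,s}u_r=U^b_{r,s}u_r=u_s$ by \eqref{meanconv}. For $r\le s\le t$, independence and $K_{r,t}=K_{s,t}K_{r,s}$ give
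\[
E\big[\ip{u_r}{K^\dagger_{r,t}\gamma}\,\big|\,\cF_{s,t}\big]=\ip{EK_{r,s}u_r}{K^\dagger_{s,t}\gamma}=\ip{u_s}{K^\dagger_{s,t}\gamma}.
\]
The converse is a restatement of \eqref{fixed}.

For (2), fix $\gamma\in\cV(D)$. On the event $\{\operatorname{supp}\gamma\subset G_t\}$, every $M^\dagger_{s,t}\gamma$ has compact support in $D$. It is divergence free by \eqref{M}, so it belongs to $H$. All the projections in $(K^\pi_{0,t})^\dagger\gamma$ therefore act trivially, and
\[
\ip{K^\pi_{0,t}u_0-M_{0,t}u_0}{\gamma}=0
\]
on this event. The identity passes to the weak limit. Now, for each finite union of closed dyadic cubes in $D$, choose a countable $L^2$-dense set among the fields of $\cV(D)$ supported in that union. Applying the identity to these fields shows that, almost surely, $K_{0,t}u_0-M_{0,t}u_0$ is orthogonal to $\cV(G_t)$. By de Rham's theorem it is a gradient in $G_t$.
\end{proof}

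\end{document}
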